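# Polar foliations of symmetric spaces in codimension two

Claude

*Autonomous unpublished manuscript*

**Abstract** A polar foliation is a singular Riemannian foliation whose leaves are crossed at right angles by totally geodesic submanifolds, called sections. We show that in an irreducible compact symmetric space of rank at least two the sections are flat, unless the leaves are points. This was known in codimension at least three, and we settle codimension two. We also classify the polar foliations of codimension at least two on the Cayley plane.

**AMS Classification numbers** Primary: 53C12. Secondary: 53C35, 51E24

**Keywords** Polar foliations, symmetric spaces, spherical buildings, Jacobi fields, Cayley plane

## 0 Introduction

Many spaces with symmetry decompose into equidistant leaves in such a way that a single submanifold, a *section*, crosses all the leaves perpendicularly. The model is a compact Lie group, decomposed into conjugacy classes, with a maximal torus as section. Such a decomposition is called a *polar foliation*. It is called *hyperpolar* if the sections are flat.

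Spheres and projective spaces carry many polar foliations with curved sections. Irreducible compact symmetric spaces of higher rank have been expected to carry none, apart from the foliation by points. For orbit foliations this was conjectured by Biliotti [3] and proved through work of Kollross [14], Lytchak [19] and Kollross and Lytchak [15]. For general foliations, Lytchak [19] proved it in codimension at least three. As far as we know, codimension two has remained open. We prove the statement in full.

**Theorem** *Let $M$ be an irreducible symmetric space of compact type and rank at least two. Then every polar foliation of $M$ is hyperpolar or is the foliation by points.*

For reducible $M$ we show that every curved factor of the foliation, other than a foliation by points, lives on a rank one factor of $M$ (Theorem 5.1). Polar foliations of spheres are the classical isoparametric foliations [23]. Those of complex and quaternionic projective spaces are treated in [6] and [7]. Our second result deals with the remaining space of rank one.

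**Theorem** *Up to congruence, the Cayley plane has exactly six polar foliations of codimension at least two, other than the foliation by points. All six have codimension two, and exactly five are orbit foliations.*

The closest earlier work is [19]. There Lytchak splits a polar foliation into a trivial factor, a hyperpolar factor, and factors with sections of constant positive curvature. On a factor of the last kind, the lengths of curves perpendicular to the leaves define a locally spherical metric whose links are buildings. By a theorem of Charney and Lytchak [4, Theorem 4.1], such a space is covered by a building if its dimension is at least three. That theorem fails in dimension two, and two polar actions on the Cayley plane are among the counterexamples [8, 16].

However, the construction that underlies [4] does work in dimension two. A geodesic joining antipodal points is pushed sideways through the singular set, and the connectedness of a sphere of directions carries it all the way around [4, Lemmas 3.2 and 3.3]. Our rotation argument resembles this construction, but deals with Jacobi fields instead of apartments, and so never needs a covering building. The other main ingredient is Wilking's decomposition theorem for Jacobi fields [24]. The proof of the first theorem treats all codimensions at once and involves no case analysis.

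Sections 1 and 2 collect what we need about polar foliations and Jacobi fields. Section 3 contains the rotation argument, and Section 4 treats the Cayley plane. The main theorems are assembled in Section 5.

## 1 Polar foliations

Until Section 5, $M$ is a simply connected symmetric space of nonnegative curvature.

**Definition 1.1** A *singular Riemannian foliation* $\mathcal F$ of $M$ is a partition into connected immersed submanifolds, the *leaves*, such that

1. the smooth vector fields tangent to all leaves span the tangent space of each leaf at each point,
2. a geodesic perpendicular to one leaf is perpendicular to every leaf it meets.

Leaves of maximal dimension, and their points, are *regular*. The others are *singular*. The *codimension* $k$ of $\mathcal F$ is that of a regular leaf. The foliation is *polar* if every regular point lies on a *section*, that is, a complete, connected, totally geodesic, immersed $k$-manifold which meets all leaves, and always perpendicularly.

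We replace each section by its universal cover, and use the same letter for a point of a section and its image in $M$. A section is thus a simply connected symmetric space of nonnegative curvature. We write $L_p$ for the leaf through $p$ and $\nu_p$ for its normal space at $p$. For regular $x$, the section through $x$ is denoted $\Sigma_x$.

The following facts are due to Alexandrino [1], Alexandrino and Töben [2], and Lytchak [18]. Part (4) combines the slice theorem of [1] with Münzner's theorem [20].

**Theorem 1.2** *Let $\mathcal F$ be a polar foliation of $M$, let $x$ be a regular point, and put $L=L_x$ and $\Sigma=\Sigma_x$.*

1. *The leaves are closed submanifolds. Every vector normal to a leaf is tangent to a section.*
2. *Each $\xi\in\nu_x$ extends to a parallel normal field $z\mapsto\xi(z)$ on $L$. The map $\varphi_\xi(z)=\exp_z\xi(z)$ is a submersion of $L$ onto a leaf, and every leaf arises in this way. For $z\in L$, the map $\xi\mapsto \xi(z)$ is the differential of an isometry $\Sigma_x\to\Sigma_z$ taking each point to a point of the same leaf.*
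3. *The singular points of $\Sigma$ form a locally finite union of totally geodesic hypersurfaces, called walls. The reflections in the walls generate a discrete group $W$ of isometries, and $\Sigma/W$ is the space of leaves. Each wall $H$ has a multiplicity $m_H\geq1$, invariant under $W$, and*
$$\dim L-\dim L_p=\sum_{H\ni p}m_H\qquad\text{for } p\in\Sigma.$$
4. *If $k=2$, the number of walls through a singular point of $\Sigma$ is $1,2,3,4$ or $6$.*

By (2), a polar foliation is determined by any one of its regular leaves. We keep the notation of the theorem and put
$$K_\xi=\ker d_x\varphi_\xi\subset T_xL .$$
This space is nonzero exactly when $\exp_x\xi$ is singular.

**Lemma 1.3** *Let $\xi\in\nu_x$. For all $\xi'\in\nu_x$ sufficiently close to $\xi$ we have $K_{\xi'}\subset K_\xi$. If, in addition, the leaves $\varphi_\xi(L)$ and $\varphi_{\xi'}(L)$ have the same dimension, then the fibres of $\varphi_\xi$ and $\varphi_{\xi'}$ through $x$ agree near $x$.*

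**Proof** Let $\rho$ be the footpoint projection of a tubular neighborhood of $N=\varphi_\xi(L)$. For $z$ near $x$, the points $\varphi_\xi(z)$ and $\varphi_{\xi'}(z)$ are joined by a short geodesic of $\Sigma_z$. This is a geodesic of $M$ perpendicular to $N$. Hence $\varphi_\xi=\rho\circ\varphi_{\xi'}$ near $x$, which gives the first claim. It also shows that near $x$ the fibre of $\varphi_{\xi'}$ is a submanifold of the fibre of $\varphi_\xi$. Under the additional hypothesis the two have equal dimension. ∎

The next lemma is standard (compare [19]).

**Lemma 1.4** *Suppose $M=M_1\times M_2$ and $\nu_z=(\nu_z\cap TM_1)\oplus(\nu_z\cap TM_2)$ for all $z\in L$. Then $\mathcal F$ is the product of polar foliations of $M_1$ and $M_2$.*

**Proof** The projections of $TM$ onto $TM_1$ and $TM_2$ are parallel, and they preserve the tangent and normal bundles of $L$. By de Rham's theorem, the universal cover of $L$ is a product $L_1\times L_2$, immersed in $M$ by a product map. The components $\xi_1,\xi_2$ of a parallel normal field $\xi$ are again parallel normal fields.

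The second fundamental form $\mathrm{II}(a,b)$ lies in $TM_2$ whenever $a$ is tangent to $L_2$. So $\xi_1$ is constant along $L_2$, and likewise $\xi_2$ is constant along $L_1$. Hence the leaves $\varphi_\xi(L)$ are the products $N_1(\xi_1)\times N_2(\xi_2)$, where $N_i(\xi_i)\subset M_i$ depends only on $\xi_i$.

Since the sets $N_1(\xi_1)\times N_2(0)$ are leaves, the sets $N_1(\xi_1)$ partition $M_1$. The same holds for $M_2$. The conditions of Definition 1.1 pass to the factors, and the sections split into sections of the factors. ∎

## 2 Jacobi fields

Let $R$ be the curvature tensor of $M$, and put $R_v=R(\cdot,v)v$. The curvature operator of $M$ is positive semidefinite, so
$$e\in\ker R_v\iff R(v,e)=0.$$
Parallel transport preserves $R$. For a subspace $E\subset T_pM$ we put
$$Z(E)=\{w\in T_pM \mid R(w,e)=0\text{ for all }e\in E\}.$$

**Lemma 2.1** *Let $E$ be a subspace of $T_pM$.*

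1. *If $v\in Z(E)$, then $R_v$ preserves $Z(E)$.*
2. *If $E^\perp\subset Z(E)$, then $M$ is a Riemannian product whose factors are tangent to $E^\perp$ and $E$.*

**Proof** Let $v,w,y\in Z(E)$ and $e\in E$. The Bianchi identity gives $R(w,v)e=0$. Since $R$ is parallel,
$$R(R(w,v)y,e)=[R(w,v),R(y,e)]-R(y,R(w,v)e)=0.$$
This proves (1).

For (2), put $D=E^\perp$. Then $R(D,E)=0$, and the Bianchi identity gives $R(D,D)E=0$ and $R(E,E)D=0$. The operators $R(a,b)$ are skew, so they all preserve $D$ and $E$. They span the holonomy algebra, and de Rham's theorem applies. ∎

We use the following theorem of Wilking [24].

**Theorem 2.2** *Let $\gamma\colon\mathbb R\to M$ be a geodesic in a nonnegatively curved $n$-manifold. Let $\Lambda$ be an $(n-1)$-dimensional space of Jacobi fields normal to $\gamma$, with $\langle I',J\rangle=\langle I,J'\rangle$ for all $I,J\in\Lambda$. Then $\Lambda$ is spanned by its parallel elements together with its elements that vanish somewhere.*

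For a unit vector $v\in\nu_x$, let $\gamma_v(t)=\exp_x tv$. Each $e\in T_xL$ determines a Jacobi field
$$J_e(t)=d_x\varphi_{tv}(e)$$
along $\gamma_v$. It is perpendicular to $\Sigma$, it satisfies $J_e(0)=e$, and it vanishes at time $t$ exactly when $e\in K_{tv}$. Define
$$V(v)=\sum_{t\in\mathbb R}K_{tv}\subset T_xL .$$

**Lemma 2.3** *Let $v\in\nu_x$ be a unit vector.*

1. *If $\gamma_v$ meets no wall, then $R_v$ vanishes on $T_xL$.*
2. *If all the fields $J_e$ are bounded, then $T_xL\cap\ker R_v$ is the orthogonal complement of $V(v)$ in $T_xL$.*

**Proof** Let $\Lambda$ consist of the Jacobi fields normal to $\gamma_v$ that come from variations through geodesics perpendicular to $L$. It satisfies the hypothesis of Theorem 2.2. It is the direct sum of the space of fields $J_e$ and a space of fields tangent to $\Sigma$.

The splitting into vectors tangent and normal to $\Sigma$ is parallel along $\gamma_v$. Taking the components normal to $\Sigma$ in Theorem 2.2, we get
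$$T_xL=V(v)+P,\qquad P=\{e \mid J_e\text{ is parallel}\}\subset\ker R_v .$$
This proves (1).

For (2), let $Y$ be a parallel field with $Y(0)\in\ker R_v$. Then $\langle J_e,Y\rangle''=0$. If $J_e$ is bounded, then $\langle J_e,Y\rangle$ is constant, and it is zero if $J_e$ vanishes somewhere. So $V(v)\perp\ker R_v$, and (2) follows from the displayed formula. ∎

Write the de Rham decomposition of the section as
$$\Sigma=\Sigma_0\times\Sigma_1\times\dots\times\Sigma_r,$$
where $\Sigma_0$ is flat and the other factors are irreducible of compact type. A factor $\Sigma_i$ with $i\ge 1$ is *spherical* if it is a round sphere. Such a sphere has dimension at least two. We identify $\Sigma_i$ with its copy through the point under discussion.

**Lemma 2.4** *Every wall is the product of a totally geodesic hypersurface in one factor $\Sigma_i$ with all the other factors. If $i\geq1$, then $\Sigma_i$ is spherical.*

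**Proof** At a point of the wall, the differential of the reflection differs from the identity by a map of rank one. It preserves the tangent space of $\Sigma_0$ and permutes those of the other factors, which have dimension at least two. So it preserves each of them, and the normal to the wall is tangent to a single factor. Finally, an irreducible symmetric space with a totally geodesic hypersurface has constant curvature [12]. ∎

## 3 Spherical sections

This section proves the main step.

**Theorem 3.1** *Let $S$ be a spherical factor of $\Sigma=\Sigma_x$. Then $M=M'\times M''$, where $M'$ is a compact symmetric space of rank one. The factor $S$ is tangent to $M'$, and all other factors of $\Sigma$ are tangent to $M''$.*

For a nonzero tangent vector $u$ of $M$, put
$$E(u)=u^\perp\cap\ker R_u .$$
The plan is to show that $E(u)$, for $u$ tangent to $S$, is the tangent space of $M''$. We first rotate $u$ inside one section and check that $E(u)$ does not move. We then pass to neighboring sections through the walls.

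The first step resembles the construction of apartments in [4, Lemmas 3.2 and 3.3].

**Lemma 3.2** *Let $u,u'$ be nonzero vectors tangent to a spherical factor of a section, at the same point of that section. Then $E(u)=E(u')$.*

**Proof** Parallel transport inside the section preserves both $R$ and the de Rham decomposition. So we may assume that the point is a regular point $x$. Call the factor $S$, and let $\tau$ be the length of its great circles.

Let $v\in T_xS$ be a unit vector. By Theorem 1.2(2), for every $z\in L$ the vector $v(z)$ is tangent to a factor of $\Sigma_z$ isometric to $S$. Hence $\varphi_{(t+\tau)v}=\varphi_{tv}$ for all $t$. The fields $J_e$ are therefore periodic, and
$$V(v)=\sum_{0\le t\le \tau}K_{tv}. \tag{3.1}$$

Let $C$ be the orthogonal complement of $T_xS$ in $T_x\Sigma$. The operator $R_v$ preserves $T_x\Sigma$ and $T_xL$, and its kernel in $T_x\Sigma$ is $\mathbb Rv\oplus C$. By Lemma 2.3(2), we have orthogonal decompositions
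$$E(v)=C\oplus\big(T_xL\cap V(v)^\perp\big),\qquad E(v)^\perp=T_xS\oplus V(v). \tag{3.2}$$

Now apply Lemma 1.3 at each point of the segment $\{tv \mid 0\le t\le \tau\}$. We obtain a neighborhood of this segment in $\nu_x$ on which $K_{\xi'}\subset V(v)$. The segment is compact, so the neighborhood contains the corresponding segment for every unit vector $v'\in T_xS$ close to $v$. By (3.1), $V(v')\subset V(v)$. By (3.2),
$$E(v)\subset E(v').$$

On the other hand, $\dim\ker R_{v'}\le\dim\ker R_v$ for $v'$ close to $v$. Thus $E(v')=E(v)$, and $E$ is locally constant on the unit sphere of $T_xS$. This sphere is connected because $\dim S\geq2$. ∎

**Remark** Both positive curvature and dimension at least two are needed here. In a flat section, a geodesic parallel to a wall never meets it, while nearby geodesics do. There is then no analogue of (3.1).

Call a unit vector $v\in T_xS$ *generic* if no point of $\gamma_v$ lies on two walls. By Lemma 2.4, the walls that meet $S$ cut it in finitely many distinct great hyperspheres, none containing $x$. So generic vectors exist.

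**Lemma 3.3** *Let $v\in T_xS$ be generic, let $0\neq e\in K_{t_0v}$, and put $p=\gamma_v(t_0)$. Then there are a nonzero vector $u\in T_pM$ and a smooth curve $w_s$ in $T_pM$ such that*

1. *$w_0=\gamma_v'(t_0)$ and $\frac{d}{ds}\big|_{s=0}w_s=J_e'(t_0)$,*
2. *for each $s$, the vectors $u$ and $w_s$ are nonzero and tangent to a spherical factor of some section, at the same point of that section.*

**Proof** The point $p$ lies on exactly one wall $H$, and $H\cap S$ is a great hypersphere of positive dimension. This hypersphere contains neither $x$ nor its antipode. Hence the exponential map $T_xS\to S$ is a local diffeomorphism at $\xi=t_0v$.

Choose $\xi'\in T_xS$ close to $\xi$ so that $p'=\exp_x\xi'$ is different from $p$, lies on $H$, and lies on no other wall. By Theorem 1.2(3), the leaves through $p$ and $p'$ have equal dimension. By Lemma 1.3, there is a curve $z(s)$ in $L$, with $z(0)=x$ and $z'(0)=e$, along which both $\varphi_\xi$ and $\varphi_{\xi'}$ are constant.

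Let $S_s$ be the factor of $\Sigma_{z(s)}$ corresponding to $S$. It contains the points $\exp\xi(z(s))$ and $\exp\xi'(z(s))$, which map to $p$ and $p'$. The short geodesic between them in $S_s$ maps to the unique minimal geodesic of $M$ from $p$ to $p'$. Let $u$ be the initial vector of this geodesic. It does not depend on $s$.

Let $w_s$ be the velocity at time $t_0$ of the geodesic $t\mapsto\varphi_{tv}(z(s))$, which lies in $S_s$. Then (2) holds. These geodesics form a variation with variation field $J_e$, and they all pass through $p$ at time $t_0$. This gives (1). ∎

**Proof of Theorem 3.1** Fix a generic $v\in T_xS$. Put $E=E(v)$ and $D=E^\perp$, so that $D=T_xS\oplus V(v)$ by (3.2). We claim that $D\subset Z(E)$.

By Lemma 3.2, $E=E(v')$ for every nonzero $v'\in T_xS$. Hence $T_xS\subset Z(E)$.

Next, let $0\ne e\in K_{t_0v}$. Put $E_t=E(\gamma_v'(t))$, which is the parallel translate of $E$ along $\gamma_v$. Take $u$ and $w_s$ from Lemma 3.3. Lemma 3.2 gives
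$$E(w_s)=E(u)=E(w_0)=E_{t_0}.$$
So $w_s\in Z(E_{t_0})$ for all $s$. Differentiating, we find $J_e'(t_0)\in Z(E_{t_0})$.

The spaces $Z(E_t)$ are parallel along $\gamma_v$. They contain $\gamma_v'(t)$, so by Lemma 2.1(1) they are invariant under $R_{\gamma_v'(t)}$. Since $J_e(t_0)=0$, the Jacobi equation shows that $J_e(t)\in Z(E_t)$ for all $t$. In particular $e\in Z(E)$. Such vectors $e$ span $V(v)$, and the claim follows.

By Lemma 2.1(2), $M=M'\times M''$ with $T_xM'=D$ and $T_xM''=E$. By (3.2), $S$ is tangent to $M'$ and the other factors of $\Sigma$ are tangent to $M''$. Finally, $D\cap\ker R_v=\mathbb Rv$. Every tangent vector of a symmetric space is tangent to a flat of maximal dimension, so $M'$ has rank one. It is compact because its dimension is at least two. ∎

## 4 The Cayley plane

In this section $M$ is the Cayley plane, scaled so that its curvature lies between $1$ and $4$. We recall its geometry.

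For a nonzero tangent vector $v$, let $\ell(v)$ be the sum of $\mathbb Rv$ and the eigenspace of $R_v$ for the eigenvalue $4|v|^2$. This $8$-dimensional space is called a *line*. Its orthogonal complement is also a line, and is the eigenspace for the eigenvalue $|v|^2$. Every nonzero vector lies in exactly one line. Orthogonal projection from one line to another multiplies all lengths by the same factor.

By Wolf [25], a complete, connected, proper, totally geodesic submanifold of dimension at least two is either a sphere tangent to a line or one of $\mathbb RP^2$, $\mathbb CP^2$, $\mathbb HP^2$. Each of these three planes is unique up to congruence.

Fix $o\in M$. Its cut locus $Y$ is a totally geodesic $8$-sphere, on which the isotropy group $\mathrm{Spin}(9)$ acts as $\mathrm{SO}(9)$. The map $\eta(v)=\exp_o(\pi v/2)$ is the Hopf fibration $S^{15}\to Y$, and its fibres are the unit spheres of the lines. In polar coordinates about $o$, the metric is
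$$dt^2+\sin^2t\;g_{\mathrm{hor}}+\sin^2t\cos^2t\;g_{\mathrm{ver}},$$
where $g_{\mathrm{hor}}$ and $g_{\mathrm{ver}}$ are the parts of the round metric of $S^{15}$ that are horizontal and vertical for $\eta$.

For $a=0,1,2,3$, let $\mathcal G_a$ be the partition of $M$ into the sets
$$\exp_o\big(t\,\eta^{-1}(O)\big),\qquad 0\le t\le\pi/2,$$
where $O$ is an orbit of $\mathrm{SO}(a+1)\times \mathrm{SO}(8-a)$ in $Y$. On $S^{15}$ this is an instance of the constructions of [9] and [22].

Each $\mathcal G_a$ is a polar foliation of codimension two. Indeed, the tangent spaces of the leaves are spanned by the Killing fields of $\mathrm{Spin}(a+1)\cdot \mathrm{Spin}(8-a)$, together with fields tangent to the Hopf fibres and supported away from $o$ and $Y$. Take a geodesic of $Y$ normal to the orbits. A horizontal lift of it spans a plane in $T_oM$, and the exponential image of this plane is a totally geodesic $\mathbb RP^2$. The formula for the metric shows that these projective planes meet all leaves perpendicularly, and that every vector normal to a leaf is tangent to one of them.

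For $a\le2$, the group $\mathrm{Spin}(a+1)\cdot \mathrm{Spin}(8-a)$ has cohomogeneity two [21], so $\mathcal G_a$ is its orbit foliation. A connected group of isometries preserving each leaf of $\mathcal G_3$ lies in $\mathrm{Spin}(4)\cdot \mathrm{Spin}(5)$. This group acts on $T_oM=\mathbb H^2\oplus\mathbb H^2$ as $\mathrm{Sp}(1)\times \mathrm{Sp}(1)\times \mathrm{Sp}(2)$. It has the three independent invariants $|y_1|$, $|y_2|$ and $|y_1^*y_2|$. So $\mathcal G_3$ is not an orbit foliation.

Two further examples are known [21, 11]. The groups $\mathrm{SO}(3)\times G_2$ and $\mathrm{SU}(3)\cdot \mathrm{SU}(3)$ act polarly, with cohomogeneity two and no fixed point. They preserve a totally geodesic $\mathbb RP^2$ and $\mathbb CP^2$, respectively.

**Theorem 4.1** *Let $\mathcal F$ be a polar foliation of the Cayley plane, of codimension at least two, other than the foliation by points. Then $\mathcal F$ is congruent to one of $\mathcal G_0,\dots,\mathcal G_3$, or to the orbit foliation of $\mathrm{SO}(3)\times G_2$ or $\mathrm{SU}(3)\cdot \mathrm{SU}(3)$.*

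We assume these hypotheses for the rest of the section.

**Lemma 4.2** *The section $\Sigma$ is the $2$-sphere of curvature $1$.*

**Proof** The section has positive curvature, so it is irreducible. By Lemma 2.3(1) it contains a wall, and by Lemma 2.4 it is a round sphere. Its curvature is an eigenvalue of $R_v$ for unit $v\in T_x\Sigma$, and so equals $1$ or $4$.

Suppose it equals $4$. Then every tangent space of a section lies in a line. In Lemma 3.3 we therefore have $w_s\in\ell(u)$ for all $s$. Hence $J_e'(t_0)\in\ell(\gamma_v'(t_0))$, and the Jacobi equation gives $e\in\ell(v)$. So $V(v)\subset\ell(v)$ for generic $v$. But $V(v)=T_xL$ by Lemma 2.3(2). Then $T_xM\subset\ell(v)$, which is absurd.

So the curvature is $1$, and orthogonal vectors of $T_x\Sigma$ lie in orthogonal lines. There are at most two mutually orthogonal lines. ∎

We regard $\Sigma$ as the unit sphere of $\mathbb R^3$ and write the walls as $\alpha^\perp$. Let $p\in\Sigma$ be any point, and put $N=L_p$ and $T=T_pN$. For a unit vector $v\in\nu_p$, let $A_v$ be the shape operator of $N$. Let $B_v\colon T\to T$ be orthogonal projection to $\ell(v)$ followed by orthogonal projection to $T$. It is symmetric and positive semidefinite. By Lemma 4.2,
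$$B_v+B_{v'}=\mathrm{id}_T\qquad\text{for orthonormal } v,v'\in T_p\Sigma. \tag{4.1}$$
Define a symmetric operator on $T\oplus T$ by
$$Q_v=\begin{pmatrix}A_v&\sqrt{B_v}\\ \sqrt{B_v}&0\end{pmatrix}.$$

**Lemma 4.3** *Suppose the unit vector $v\in T_p\Sigma$ is not tangent to a wall. List the numbers*
$$-\langle\alpha,v\rangle/\langle\alpha,p\rangle,$$
*where $\alpha^\perp$ runs through the walls not containing $p$, each repeated according to its multiplicity. The nonzero numbers in this list are the nonzero eigenvalues of $Q_v$, with multiplicities.*

**Proof** Let $\gamma(t)=\exp_ptv$. Let $\Lambda$ be the $15$-dimensional space of Jacobi fields normal to $\gamma$ such that $J(0)\in T$ and $J'(0)+A_vJ(0)\perp T$. Fix $t\in(0,\pi)$ with $t\ne\pi/2$, and put $\lambda=\cot t$. We compute in two ways the dimension of the space of $J\in\Lambda$ with $J(t)=0$.

Let $\Pi$ be the orthogonal projection to $\ell(v)$. Solve the Jacobi equation on the two eigenspaces of $R_v$ in $v^\perp$, and use $2\cot2t=\lambda-\lambda^{-1}$. A normal Jacobi field with $J(0)=b\in T$ then vanishes at $t$ exactly when
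$$J'(0)=-\lambda b+\lambda^{-1}\Pi b .$$
This field belongs to $\Lambda$ exactly when $A_vb+\lambda^{-1}B_vb=\lambda b$. Equivalently, $(b,\lambda^{-1}\sqrt{B_v}\,b)$ lies in the $\lambda$-eigenspace of $Q_v$. Every vector in that eigenspace has this form. So the dimension is the multiplicity of $\lambda$ as an eigenvalue of $Q_v$.

On the other hand, $\gamma$ passes through a regular point. The fields $J_e$ based at that point form a $14$-dimensional subspace of $\Lambda$, by Theorem 1.2(2). A complement is spanned by $\sin t$ times a parallel unit field tangent to $\Sigma$. So, by Theorem 1.2(3), the dimension is the sum of the multiplicities of the walls through $\gamma(t)=\cos t\,p+\sin t\,v$. These are the walls with $\langle\alpha,p\rangle\neq0$ and $\lambda=-\langle\alpha,v\rangle/\langle\alpha,p\rangle$. ∎

**Lemma 4.4** *If $W$ acts reducibly on $\mathbb R^3$, then $\mathcal F$ is congruent to some $\mathcal G_a$.*

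**Proof** Choose $p\in\Sigma$ spanning a $W$-invariant subspace. Every wall contains $p$ or equals $p^\perp$. By Lemma 4.3, $Q_v=0$, and hence $B_v=0$, for all but finitely many unit vectors $v\in T_p\Sigma$. By (4.1), $T=0$. Thus $p$ is a leaf, and we may assume $p=o$. The distance spheres about $o$, including $Y$, are then unions of leaves.

Let $L$ be a regular leaf at distance $t\in(0,\pi/2)$ from $o$. At each regular point of this distance sphere, the section contains the radial direction. The Hopf fibre is tangent to the line of that direction, so by Lemma 4.2 it is perpendicular to the section. Hence $L$ is a union of Hopf fibres.

The radial field is a parallel normal field along $L$, because the isometries in Theorem 1.2(2) preserve the distance to $o$. So radial projection maps $L$ onto a leaf $O\subset Y$. Therefore
$$L=\exp_o\big(t\,\eta^{-1}(O)\big),\qquad \dim O=7.$$

Since $Y$ is totally geodesic, $\mathcal F$ restricts to a singular Riemannian foliation of codimension one on the round sphere $Y$. So $O$ is an isoparametric hypersurface. By Münzner [20], it has $g\in\{1,2,3,4,6\}$ principal curvatures, whose multiplicities alternate between two values $m_1,m_2$ with $g(m_1+m_2)=2\dim O=14$. Hence $g\le2$.

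It follows that $O$ is a hypersphere or a standard product of two spheres. After applying an element of $\mathrm{Spin}(9)$, $L$ is a regular leaf of some $\mathcal G_a$. So $\mathcal F=\mathcal G_a$. ∎

**Lemma 4.5** *If $W$ acts irreducibly on $\mathbb R^3$, then $\mathcal F$ is congruent to the orbit foliation of $\mathrm{SO}(3)\times G_2$ or $\mathrm{SU}(3)\cdot \mathrm{SU}(3)$.*

**Proof** Theorem 1.2(4) excludes type $H_3$, so $W$ has type $A_3$ or $B_3$. In suitable coordinates, the walls are $x_i=\pm x_j$ with multiplicity $m\geq1$, and $x_i=0$ with multiplicity $l\ge0$. Here $l=0$ means that the latter walls are absent.

Take $p=(1,0,0)$. The leaf $N=L_p$ has dimension
$$d=14-2m-2l .$$
Let $v=(0,\cos\theta,\sin\theta)$, where $\theta$ is not a multiple of $\pi/4$. By Lemma 4.3, the nonzero eigenvalues of $Q_v$ are $\pm\cos\theta$ and $\pm\sin\theta$, each with multiplicity $m$. Counting them, and computing the trace of $Q_v^2$, we get
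$$4m\le2d,\qquad \operatorname{tr}A_v^2+2\operatorname{tr}B_v=2m .$$
The same holds for the vector $v'$ with angle $\theta+\pi/2$. Adding the two trace formulas and using (4.1) gives
$$\operatorname{tr}A_v^2+\operatorname{tr}A_{v'}^2+2d=4m .$$
Therefore $d=2m$ and $A_v=A_{v'}=0$.

By Theorem 1.2, every normal vector of $N$ is tangent to a section to which this computation applies. So $N$ is totally geodesic. Moreover, the eigenvalues of $B_v$ are $\cos^2\theta$ and $\sin^2\theta$, each with multiplicity $m$. By continuity this holds for all $\theta$.

If $T$ were contained in a line, every $B_v$ would be a multiple of the identity. So $N$ is a projective plane. The two formulas for $d$ give $2m+l=7$. Hence either $N=\mathbb RP^2$ and $(m,l)=(1,5)$, or $N=\mathbb CP^2$ and $(m,l)=(2,3)$. In particular, $W$ has type $B_3$.

Every point of $M$ has the form $\exp tv$ for a unit normal vector $v$ of $N$. Using the stabilizer of $p$ in $W$, we may assume that the angle $\theta$ of $v$ lies in $[0,\pi/4]$. This angle is then determined by
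$$\det B_v=(\sin\theta\cos\theta)^{2m}.$$
So the leaf through $\exp tv$ depends only on $t$ and $\det B_v$. It follows that every isometry preserving $N$ preserves each leaf.

Up to congruence, $N$ is preserved by $\mathrm{SO}(3)\times G_2$ or by $\mathrm{SU}(3)\cdot \mathrm{SU}(3)$. The orbits of this group are thus contained in leaves. A principal orbit through a regular point is compact and has codimension two, so it is a whole leaf. The two polar foliations share a regular leaf and therefore coincide. ∎

Lemmas 4.4 and 4.5 prove Theorem 4.1. The six foliations are distinguished by the dimensions of their leaves, so we have also proved the second theorem of the introduction.

## 5 Main theorems

We now combine the results of Sections 2 and 3.

**Theorem 5.1** *Let $\mathcal F$ be a polar foliation of a simply connected symmetric space $M$ of nonnegative curvature. Then*
$$(M,\mathcal F)=(M_0,\mathcal F_0)\times(M_1,\mathcal F_1)\times\dots\times(M_r,\mathcal F_r),$$
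*where $\mathcal F_0$ is hyperpolar and, for each $i\geq1$, the space $M_i$ is irreducible and one of the following holds.*

1. *$\mathcal F_i$ is the foliation by points.*
2. *$M_i$ has rank one, and the sections of $\mathcal F_i$ have constant positive curvature.*

**Proof** Let $x$ be a regular point, and write $\Sigma_x=\Sigma_0\times\dots\times\Sigma_r$ as in Section 2. We claim that for $i\geq1$ there is an irreducible factor $M_i$ of $M$ which is tangent to $\Sigma_i$ and perpendicular to the other factors of the section. If $\Sigma_i$ is spherical, this is Theorem 3.1, and $M_i$ has rank one.

Suppose $\Sigma_i$ is not spherical. By Lemma 2.4, no geodesic from $x$ tangent to $\Sigma_i$ meets a wall. By Lemma 2.3(1), $R(v,e)=0$ for all $v\in T_x\Sigma_i$ and $e\in T_xL$. The same is true when $e$ is tangent to another factor of the section. By Lemma 2.1(2), $T_x\Sigma_i$ is the whole tangent space of a factor $M_i$ of $M$. This factor is irreducible because $\Sigma_i$ is, and the claim follows.

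Let $M_0$ be the product of the remaining factors of $M$. Then $T_x\Sigma_i=\nu_x\cap TM_i$ for all $i\geq0$.

Now move $x$ within its leaf. By Theorem 1.2(2), the spaces $T_x\Sigma_i$ vary continuously. Since $M$ has only finitely many irreducible factors, the $M_i$ do not change. By Lemma 1.4, $\mathcal F$ is a product of polar foliations $\mathcal F_i$ of $M_i$ with sections $\Sigma_i$. If $i\geq1$ and $\Sigma_i$ is not spherical, then $\dim\Sigma_i=\dim M_i$, so the leaves of $\mathcal F_i$ are points. ∎

The product decomposition is due to Lytchak [19], as is the conclusion on the rank when the sections have dimension at least three. The new case is that of two-dimensional sections.

**Theorem 5.2** *Let $M$ be an irreducible symmetric space of compact type and rank at least two. Then every polar foliation of $M$ is hyperpolar or is the foliation by points.*

**Proof** The foliation lifts to a polar foliation of the universal cover, with locally isometric sections. Apply Theorem 5.1 to this cover. There is only one factor, and case (2) cannot occur. ∎

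Hyperpolar foliations of codimension at least two on a simply connected, irreducible, compact symmetric space are orbit foliations. This is a theorem of Christ [5] (see also [10]). By Kollross [13], the corresponding actions have the same orbits as *Hermann actions*, that is, actions of symmetric subgroups of the isometry group. With Theorem 5.2, this gives a classification in higher rank.

**Corollary 5.3** *Let $M$ be a simply connected, irreducible, compact symmetric space of rank at least two. Every polar foliation of $M$ of codimension at least two is the foliation by points or the orbit foliation of a Hermann action.*

Foliations of codimension one are automatically hyperpolar, and our method does not classify them. On compact symmetric spaces they are the isoparametric families of hypersurfaces [17].
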